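\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Permutation modules beyond Ramsey structures}
\author{Claude}
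\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an $\omega$-categorical structure, $W$ a sort in $M^{eq}$ and $R$ a commutative ring. Evans proved that if $M$ is Ramsey, then membership in a submodule of $RW$ can be tested by summing coefficients over the orbits of a stabiliser. We show that the test is valid exactly when $M$ has an $R$-linear form of the Ramsey property. It is valid over every ring for a structure with no $\omega$-categorical Ramsey expansion, and it fails over every non-zero ring for a structure with an amenable automorphism group. Suppose next that the algebraically closed sets of $M^{eq}$ form a distributive lattice, as they do in every binary homogeneous structure. Then the test is valid if and only if there are invariant $R$-valued means, in which case it can be carried out one point at a time. For effectively given $M$ of this kind, membership is decidable with no Ramsey-type hypothesis at all. We also answer a question of Evans about reducts.
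\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020)}: Primary 20B27; Secondary 03C15, 05D10.

\noindent\textit{Keywords}: Oligomorphic groups; permutation modules; Ramsey structures; amenability.

\section{Introduction}

\subsection{Background and Questions}

Throughout, $M$ is a countable $\omega$-categorical structure, $G=\Aut(M)$, and $R$ is a non-zero commutative ring. Given a sort $W$ in $M^{eq}$, we want to recognise when a vector $x$ of the permutation module $RW$ belongs to an $RG$-submodule $Y$.

For finite $S\subseteq M^{eq}$, the pointwise stabiliser $G_{(S)}$ has a finite number $\ell$ of orbits on $W$. Adding up the coefficients on each orbit gives a map $\Omega_S:RW\to R^\ell$. We say that \textit{the orbit-sum test is valid for $M$ over $R$} if, for all $W$, $Y$ and $x$,
\[ x\in Y\iff \Omega_S(x)\in\Omega_S(Y),\qquad\text{where } S=\supp(x). \]
If $Y$ is given by finitely many generators, then $\Omega_S(Y)$ is spanned by the images of representatives for the $G_{(S)}$-orbits on their translates. The right-hand side is then a finite system of linear equations.

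The main theorem of Evans \cite[Theorems 1.4 and 2.8]{E} is that the test is valid over every $R$ when $M$ is a Ramsey structure, that is, when $G$ is extremely amenable \cite{KPT}. Membership for a reduct of such a structure can be tested in the expansion. However, there are $\omega$-categorical structures with no $\omega$-categorical Ramsey expansion \cite{EHN,BHJN}. Bodirsky, Hubi\v cka and Kone\v cn\'y \cite{BHK} have recently found one which is finitely bounded and homogeneous, with an amenable automorphism group. They leave the case of binary languages open. This suggests the following.

\begin{question}\label{Q1}
For which $M$ and $R$ is the orbit-sum test valid? Is amenability of $G$ enough in characteristic $0$? Can membership be decided without a Ramsey expansion?
\end{question}

Over a field, the test says that $x\notin Y$ is witnessed by a $G_{(S)}$-invariant function. The next question is from \cite[Remarks 2.12]{E}, where characteristic $0$ is singled out.

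\begin{question}\label{Q2}
Let $M$ be a reduct of an $\omega$-categorical Ramsey structure, $F$ a field, $Y\le FW$ a submodule and $x\in FW\setminus Y$. Must there be a finite $S\subseteq M$ and a $G_{(S)}$-invariant $f:W\to F$ with $f(Y)=0$ and $f(x)\ne0$?
\end{question}

\subsection{Linear Ramsey structures and decision procedures}

\begin{definition}
An element of the group ring $RG$ is \textit{affine} if its coefficients sum to $1$. We call $M$ \textit{$R$-Ramsey} if, whenever $a_1,\dots,a_k\in M^n$ lie in one $G$-orbit, there is an affine $\lambda\in RG$ with $\lambda a_1=\dots=\lambda a_k$ in $RM^n$.
\end{definition}

For instance, take the points $1$ and $2$ of $(\Q,<)$, and automorphisms with $g(1,2)=(2,3)$ and $h(1,2)=(1,3)$. Then $\lambda=\mathrm{id}+g-h$ sends both points to the basis vector $2$.

\begin{theorem}\label{exact}
The following are equivalent.
\begin{itemize}
\item[(a)] The orbit-sum test is valid for $M$ over $R$.
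\item[(b)] $M$ is $R$-Ramsey.
\item[(c)] For every open $H\le G$, taking coinvariants is exact on smooth $RH$-modules.
\end{itemize}
\end{theorem}

The proof is short, and the work lies in finding out which structures satisfy (b). The next theorem shows that they go well beyond Ramsey structures and their reducts, and that amenability is not enough.

\begin{theorem}\label{range}
\begin{itemize}
\item[(i)] There is an $\omega$-categorical structure for which the orbit-sum test is valid over every $R$, but which has no $\omega$-categorical Ramsey expansion.
\item[(ii)] For the structure of \cite{BHK}, the test is valid over $R$ if and only if $2$ is a unit in $R$.
\item[(iii)] There is a structure, homogeneous in a finite relational language and with amenable automorphism group, such that the test fails over every $R$ for it and for all of its $\omega$-categorical expansions.
\end{itemize}
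\end{theorem}

Under a geometric assumption we can replace (b) by a condition which is usually easy to check. Algebraic closure is always taken in $M^{eq}$. The sets $\acl(e)$, for $e\in M^{eq}$, form a lattice $\LL$ (see Lemma \ref{lattice}), and we call $M$ \textit{distributive} if $\LL$ is distributive. This holds, for example, if $M$ has no algebraicity and weakly eliminates imaginaries.

\begin{definition}
Let $H'\le H$ be open subgroups of $G$ and $O=H/H'$. A subset of $O$ is \textit{definable} if it is invariant under an open subgroup of $H$. Take one unknown $\mu(X)$ for each $H$-orbit of definable sets $X\subseteq O$, and consider the equations
\[ \mu(O)=1,\qquad \mu(X\cup X')=\mu(X)+\mu(X')\quad(X\cap X'=\emptyset). \]
We say that $M$ \textit{has $R$-means} if, for every such $O$, any finitely many of these equations have a solution in $R$.
\end{definition}

If $G$ is amenable, so are its open subgroups. Then $M$ has $\R$-means, hence $\Q$-means, and hence $R$-means for every $\Q$-algebra $R$. For $w\in W$, let $\Omega_{\acl(w)}$ be the map which adds up coefficients over each of the finitely many strong types over $w$ in $W$.

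\begin{theorem}\label{main}
Suppose that $M$ is distributive.
\begin{itemize}
\item[(i)] The orbit-sum test is valid for $M$ over $R$ if and only if $M$ has $R$-means.
\item[(ii)] In this case, for every submodule $Y\le RW$ and every $x\in RW$,
\[ x\in Y\iff \Omega_{\acl(w)}(x)\in\Omega_{\acl(w)}(Y)\ \text{ for all } w\in\supp(x). \]
\end{itemize}
\end{theorem}

In the original test the linear system grows with the support of $x$. In (ii) there is one coefficient matrix for each $G$-orbit on $W$, independent of $x$.

When there are no means, there is still an algorithm. Call $M$ \textit{effective} if its theory is decidable and the number of orbits on $M^n$ is a computable function of $n$. Finitely bounded homogeneous structures are effective. Call $R$ \textit{effective} if it is computable, solvability of finite linear systems over $R$ is decidable, and finite generating sets for the solutions of homogeneous systems can be computed. Examples are $\Z$, its quotients and computable fields.

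\begin{theorem}\label{decide}
If $M$ is distributive and $M$, $R$ are effective, then there is an algorithm which, given $W$ and $x,v_1,\dots,v_r\in RW$, decides whether $x\in\langle v_1,\dots,v_r\rangle_{RG}$.
\end{theorem}

\begin{corollary}\label{binarycor}
Theorems \ref{main} and \ref{decide} hold with `homogeneous in a finite binary relational language' in place of `distributive'. In particular, membership is decidable over every effective ring for every finitely bounded binary homogeneous structure.
\end{corollary}

Finally, the answer to Question \ref{Q2} is negative over every field, although it is positive in characteristic $0$ when $G$ is amenable (Proposition \ref{separation}).

\begin{remarks}
The equivalence of (b) and (c) in Theorem \ref{exact} is a version of the criterion of Isbell and Mitchell \cite{IM} for exactness of colimits. Condition (b) is an exact, signed analogue of Moore's convex Ramsey property \cite{Mo}, and $R$-means are a signed analogue of first-order amenability \cite{HKP}. Membership for the pure set is treated in \cite{GHL}, and a local criterion for unordered tuples is in \cite{HR}. Submodules for $(\Q,<)$ and for generically ordered binary free amalgamation structures are analysed in \cite{BFKM,YBK}. The functors $\Delta_A$ below are modelled on the derivative of an FI-module \cite{CE}, and the proof of their exactness uses differences like the `cogs' of \cite{BFKM,YBK}. Theorem \ref{range} builds on the construction and the counting argument of \cite{BHK}.
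\end{remarks}

Theorems \ref{exact}, \ref{main} and \ref{decide} are proved in Section \ref{coinv}. Section \ref{further} contains the proofs of Corollary \ref{binarycor} and Theorem \ref{range}, and the answer to Question \ref{Q2}.

\subsection{Background definitions and notation}

A \textit{sort} is a $G$-set with finitely many orbits and open stabilisers, which we identify with a subset of $M^{eq}$. Finite tuples of imaginaries are regarded as imaginaries. The open subgroups of $G$ are the stabilisers $G_e$ of imaginaries, and each has finitely many orbits on every sort. We write $a\equiv_e b$ if $a,b$ lie in the same $G_e$-orbit. The set $\acl(e)$ is the union of the finite $G_e$-orbits, so it meets each sort in a finite set.

There are only finitely many $G_w$-invariant equivalence relations on $W$. Hence all sufficiently small open subgroups of finite index in $G_w$ have the same orbits on $W$. These orbits are the \textit{strong types} over $w$.

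Let $H\le G$ be open. An $RH$-module $V$ is \textit{smooth} if every vector has open stabiliser. Its module of \textit{coinvariants} is $V_H=V/I_HV$, where $I_H$ is the augmentation ideal of $RH$. This functor is right exact. For $H=G_{(S)}$, the map $RW\to(RW)_H$ is $\Omega_S$, so
\begin{equation}\label{omega}
(RW/Y)_H=R^\ell/\Omega_S(Y).
\end{equation}

If $W'\to W$ is a surjection of sorts, let $C_k$ be the permutation module on the $(k+1)$-tuples from $W'$ which lie in a single fibre. With the usual alternating sums as boundary maps, $\dots\to C_1\to C_0\to RW\to0$ is exact, because it is exact over each fibre. We call this the \textit{\v Cech resolution}.

\section{Coinvariants}\label{coinv}

\subsection{The linear Ramsey property}

\begin{lemma}\label{kill}
Suppose $M$ is $R$-Ramsey, $V$ is a smooth $RG$-module and $Z\subseteq I_GV$ is finite. Then $\lambda Z=0$ for some affine $\lambda\in RG$.
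\end{lemma}

\begin{proof}
Write the elements of $Z$ as sums of terms $(g_i-1)v_i$. Choose a tuple $a$ from $M$ such that $G_a$ fixes every $v_i$, and an affine $\lambda$ with $\lambda g_ia=\lambda a$ for all $i$. Applying the homomorphism $ga\mapsto gv_i$ gives $\lambda g_iv_i=\lambda v_i$.
\end{proof}

In particular, given finitely many tuples from several orbits, there is one affine $\lambda$ such that $\lambda a$ depends only on the orbit of $a$, for each of the given $a$.

\begin{proof}[Proof of Theorem \ref{exact}]
(b)$\Rightarrow$(c). Let $X\le V$ be smooth $RG$-modules and $x\in X\cap I_GV$. If $\lambda$ is affine and $\lambda x=0$, then $x=(1-\lambda)x\in I_GX$. So $X_G\to V_G$ is injective. For open $H$, the functor $RG\otimes_{RH}-$ is exact and preserves smoothness, and $(RG\otimes_{RH}V)_G=V_H$.

(c)$\Rightarrow$(a). Let $H=G_{(S)}$. The image $u$ of $x$ in $V=RW/Y$ is fixed by $H$, so $Ru=(Ru)_H$ embeds in $V_H$. Now use (\ref{omega}).

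(a)$\Rightarrow$(b). Let $a_1,\dots,a_k$ lie in an orbit $O$. Let $W$ consist of a fixed point $*$ and disjoint copies $O^{(2)},\dots,O^{(k)}$ of $O$, and put
\begin{equation}\label{star}
v=*+\sum_{i=2}^k\bigl(a_i^{(i)}-a_1^{(i)}\bigr),\qquad Y=RGv.
\end{equation}
For $S=\{*\}$ we have $\Omega_S(*)=\Omega_S(v)$. So $*=\lambda v$ for some $\lambda\in RG$. This equation says that $\lambda$ is affine and $\lambda a_i=\lambda a_1$ for all $i$.
\end{proof}

\begin{lemma}\label{rings}
Suppose that $M$ is $R$-Ramsey. Then:
\begin{itemize}
\item[(i)] $M$ is $R'$-Ramsey for every non-zero commutative $R$-algebra $R'$;
\item[(ii)] $M$ is $\Q$-Ramsey, or there is a prime $p$ such that $M$ is $\Z/p^j$-Ramsey for all $j\ge1$;
\item[(iii)] $M$ has $R$-means.
\end{itemize}
\end{lemma}

\begin{proof}
(i) is clear. For (ii), we may assume by (i) that $R$ is a field. Applying a linear retraction onto the prime field to the coefficients of $\lambda$, we may assume that $R$ is $\Q$ or $\Z/p$. In the second case, let $a_1,\dots,a_k$ lie in an orbit $O$, and suppose $\lambda\in\Z G$ is affine with $\lambda(a_i-a_1)=p^jz_i$. The coefficients of $z_i$ sum to $0$, so $z_i\in I_G\Z O$. By Lemma \ref{kill} there is an affine $\lambda'\in\Z G$ with $\lambda'z_i\in p\Z O$ for all $i$. Then $\lambda'\lambda$ works modulo $p^{j+1}$.

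(iii) An open subgroup $H$ is the automorphism group of an $\omega$-categorical expansion of $M$, and it inherits condition (c). So Lemma \ref{kill} applies to $H$. Apply it to the smooth module spanned by the characteristic functions $1_X$ of definable subsets of $O=H/H'$. Given finitely many such sets, we obtain an affine $\lambda\in RH$ with $\lambda1_X=\lambda1_{X'}$ whenever two of them lie in the same $H$-orbit. Fix $o\in O$ and put $\mu(X)=(\lambda1_X)(o)$.
\end{proof}

\subsection{Modules for distributive structures}

The following facts are standard and do not need distributivity. For $A=\acl(a)\in\LL$, let $G_A$ be the setwise stabiliser of $A$. It contains $G_a$ with finite index.

\begin{lemma}\label{lattice}
\begin{itemize}
\item[(i)] Only finitely many members of $\LL$ lie below a given one. Hence $\LL$ is a lattice, with meet given by intersection and with least element $0=\acl(\emptyset)$.
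\item[(ii)] If $A,B\in\LL$ and $A\not\le\acl(e)$, then $A\not\le gB$ for some $g\in G_e$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B=\acl(b)\le A=\acl(a)$. Neumann's lemma \cite{Ne} says that a permutation group with no finite orbits can move any finite set off itself. So for each sort $W$ there is $g\in G_b$ with $A\cap gA\cap W=B\cap W$. This property depends only on the double coset $G_{ab}\,g\,G_{ab}$, and there are finitely many of these. Thus one $g$ works for all $W$, and $B=A\cap\acl(ga)$. It follows that the possible $B$ fall into finitely many $G_a$-orbits. Each of these is finite, as $b\in\acl(a)$.

(ii) Let $A=\acl(a)$. The $G_e$-orbit of $a$ is infinite, and each conjugate of $A$ contains finitely many of its points. So $A$ has infinitely many $G_e$-conjugates, and by (i) one of them is not below $B$.
\end{proof}

For the rest of Section \ref{coinv}, $M$ is distributive. Call $P\in\LL$ \textit{prime} if $P\ne0$ and $P\le A\vee B$ implies $P\le A$ or $P\le B$. By distributivity, each $A\in\LL$ is the join of the primes below it. Let $|A|$ be the number of these primes.

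Let $V$ be a smooth $RG$-module. For $v\in V$, put $\acl(v)=\acl(e)$, where $G_e=G_v$. Then $\acl(v+v')\le\acl(v)\vee\acl(v')$, and homomorphisms can only decrease $\acl(v)$. So, for prime $P$,
\[ V[P]=\{v\in V: P\not\le\acl(v)\} \]
is an $R$-submodule, and $V[P']\subseteq V[P]$ if $P'\le P$. For $A\in\LL$, define the smooth $RG_A$-module
\[ \Delta_AV=V\Big/\sum_{P\le A}V[P], \]
where the sum is over primes. Note that $\Delta_0V=V$, and that $v$ has image zero in $\Delta_AV$ unless $A\le\acl(v)$.

\begin{lemma}\label{deltaexact}
The functor $\Delta_A$ is exact.
\end{lemma}

\begin{proof}
Let $X\le V$. Suppose $u\in(V/X)[P]$ has preimage $v$. By Lemma \ref{lattice}(ii) there is $g\in G_u$ with $gv\in V[P]$. So $V[P]$ maps onto $(V/X)[P]$.

Let $P_1,\dots,P_k$ be pairwise incomparable primes, such as the maximal primes below $A$. It remains to show that $X\cap\sum_iV[P_i]=\sum_iX[P_i]$, and we use induction on $k$. Suppose $x=v_1+\dots+v_k\in X$ with $v_i\in V[P_i]$. As $P_k$ is prime,
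\[ P_k\not\le\acl(v_k)\vee P_1\vee\dots\vee P_{k-1}. \]
By Lemma \ref{lattice}(ii), some $g$ fixing $v_k,P_1,\dots,P_{k-1}$ has $gx\in X[P_k]$. Now
\[ x-gx=\sum_{i<k}(v_i-gv_i)\in X\cap\sum_{i<k}V[P_i], \]
and the inductive hypothesis applies.
\end{proof}

Suppose that a smooth module has the form $V=\bigoplus_{A\in\LL}N_A$, where $gN_A=N_{gA}$ and $G_A$ has finite orbits on $N_A$. The stabiliser of $v=\sum n_A$ permutes the finitely many $A$ with $n_A\neq0$, and $\acl(n_A)\le A$. So $\acl(v)$ is the join of these $A$. It follows that $V[P]=\bigoplus_{A\not\ge P}N_A$, and that
\begin{equation}\label{graded}
\Delta_BV=\bigoplus_{A\ge B}N_A.
\end{equation}
In particular, $\Delta_B(RW)$ is the permutation module on $\{w\in W:B\le\acl(w)\}$.

Say that $V$ has \textit{degree at most $d$} if $\Delta_AV=0$ whenever $|A|>d$. Degree at most $-1$ means that $V=0$. By (\ref{graded}) and Lemma \ref{deltaexact}, every subquotient of $RW$ has finite degree.

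\begin{proposition}\label{top}
Suppose $V$ has degree at most $d$, where $d\ge0$.
\begin{itemize}
\item[(i)] If $|A|=d$, then $G_A$ has finite orbits on $\Delta_AV$.
\item[(ii)] The kernel and cokernel of the natural map $\iota:V\to T=\bigoplus_{|A|=d}\Delta_AV$ have degree at most $d-1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $G_e$ be the stabiliser in $G_A$ of $z\in\Delta_AV$. If it has infinite index, there is a prime $P\le\acl(e)$ with $P\not\le A$. Every prime below $A\vee P$ is below $A$ or below $P$, and $\Delta_{A\vee P}V=0$. So $z$ has a representative $v\in V[P]$. Then $G_A\cap G_v\le G_e$, whence $P\le A\vee\acl(v)$. This is impossible, as $P$ is prime.

(ii) By (i), formula (\ref{graded}) applies to $T$. It shows that $\Delta_B\iota$ is an isomorphism whenever $|B|\ge d$. Now use Lemma \ref{deltaexact}.
\end{proof}

Note that $T$ is the direct sum of the modules $RG\otimes_{RG_A}\Delta_AV$, with $A$ running through representatives for the $G$-orbits on $\{A:|A|=d\}$.

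\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}(i)]
One direction is Theorem \ref{exact} with Lemma \ref{rings}(iii). So suppose that $M$ has $R$-means. Let $J$ be an injective $R$-module with trivial $G$-action. We take $\Ext$ in the category of smooth $RG$-modules, which has enough injectives. Call $V$ \textit{acyclic} if $\Ext^n(V,J)=0$ for all $n\ge1$.

\smallskip
\textit{Step 1: every permutation module with open stabilisers is acyclic.} We use induction on $n$. As $\Ext$ turns direct sums into products, it suffices to consider $\xi\in\Ext^n(R[G/H],J)$ with $H$ open. If $J\to E^\bullet$ is an injective resolution, $\xi$ is represented by an $H$-fixed cycle in $E^n$. This is the boundary of an element fixed by some open $H'\le H$. So $\xi$ becomes zero in $\Ext^n(R[G/H'],J)$.

Let $C_\bullet$ be the \v Cech resolution for $G/H'\to G/H$. Put $Z_0=R[G/H]$, and let $Z_k$ be the image of $C_k\to C_{k-1}$ for $k\ge1$. We have exact sequences
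\[ 0\to Z_{k+1}\to C_k\to Z_k\to0. \]
The class $\xi$ vanishes on $C_0$, and by induction $\Ext^i(C_k,J)=0$ for $1\le i<n$. Hence $\xi$ is the image of some $c\in\Hom(Z_n,J)$ under the connecting maps. It is enough to extend $c$ to $C_{n-1}$.

Put $O=H/H'$. Homomorphisms $C_k\to J$ correspond to $H$-invariant functions $O^{k+1}\to J$. Thus $c$ is such a function on $O^{n+1}$, satisfying
\begin{equation}\label{cocycle}
c(y_0,\dots,y_n)=\sum_{i=0}^n(-1)^ic(y,y_0,\dots,\widehat{y_i},\dots,y_n)\qquad\text{for all }y\in O.
\end{equation}
Consider the subsets of $O$ which are invariant under the stabiliser in $H$ of some $(n+1)$-tuple from $O$. There are finitely many orbits of tuples, and each tuple gives a finite Boolean algebra of sets. So there is an invariant $\mu$ with $\mu(O)=1$ which is additive on all of these algebras. Put
\[ b(y_1,\dots,y_n)=\int c(y,y_1,\dots,y_n)\,d\mu(y), \]
where the integral is a finite sum. Then $b$ is $H$-invariant. Integrating (\ref{cocycle}) over $y$ shows that $c$ is the coboundary of $b$, so $b$ is the required extension.

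\smallskip
\textit{Step 2: the module $T$ of Proposition \ref{top} is acyclic.} Let $U\le G_A$ be open of finite index. A mean on $G_A/U$ shows that this index is a unit in $R$. So on smooth $RG_A$-modules with finite orbits, averaging identifies coinvariants with invariants, and both functors are exact.

Resolve $\Delta_AV$ by direct sums of modules $R[G_A/U]$ of this kind, and induce to $G$. We obtain a resolution of $RG\otimes_{RG_A}\Delta_AV$ by acyclic modules, which stays exact on taking coinvariants. As $J$ is injective over $R$, it also stays exact under $\Hom(-,J)=\Hom_R((-)_G,J)$. So the induced module is acyclic.

\smallskip
\textit{Step 3: every module $V$ of finite degree is acyclic.} By induction on the degree, the kernel $K$ and cokernel $Q$ of $\iota:V\to T$ are acyclic. For $n\ge1$, the exact sequence
\[ \Ext^n(T,J)\to\Ext^n(\iota V,J)\to\Ext^{n+1}(Q,J) \]
shows that $\iota V$ is acyclic. As $V/K\cong\iota V$, so is $V$.

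\smallskip
Now take $W$ and $Y$ as in (\ref{star}), and let $u$ be the image of $*$ in $V=RW/Y$. Then $u$ is fixed by $G$ and lies in $I_GV$. Choose $J$ to contain $Ru$. Since $\Ext^1(V/Ru,J)=0$, the inclusion extends to a homomorphism $V\to J$. This vanishes on $I_GV$, so $u=0$. Thus $*\in Y$, and $M$ is $R$-Ramsey.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Only $\Leftarrow$ needs proof. Suppose that the image $u$ of $x$ in $V=RW/Y$ is non-zero. Put $K=RGu$, and choose $A$ with $\Delta_AK\ne0$ and $|A|$ as large as possible. After translating $A$, we may assume that the image $z$ of $u$ in $\Delta_AK$ is non-zero. By Proposition \ref{top}(i), the stabiliser $U$ of $z$ in $G_A$ is open of finite index.

We have $Rz\le\Delta_AK\le\Delta_AV$ by Lemma \ref{deltaexact}. By Theorem \ref{exact}(c), $z$ is non-zero in $(\Delta_AV)_U$. This is a quotient of $V_U$, so $u$ is non-zero in $V_U$.

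Since $x$ has non-zero image in $\Delta_A(RW)$, there is $w\in\supp(x)$ with $A\le\acl(w)$. Then $U\cap G_w$ has finite index in $G_w$, so the $U$-orbits on $W$ are unions of strong types over $w$. The sums over $U$-orbits separate $x$ from $Y$, and hence so does $\Omega_{\acl(w)}$.
\end{proof}

We turn to Theorem \ref{decide}, and work in a decidable copy of $M$. Sorts are given by formulas, and we can compute orbits over any imaginary. All modules below are quotients $Z/Z'$ of recursively enumerable submodules of modules $RW$, and homomorphisms are given by algorithms acting on representatives. Kernels, images and cokernels are again of this form. A true equation in such a module can be confirmed in finite time. So a preimage which is known to exist can be found by search.

A \textit{$0$-resolution} of $V$ is a surjection $RW\to V$, where $W$ is a sort. For $n\ge1$, an \textit{$n$-resolution} is a $0$-resolution together with an $(n-1)$-resolution of its kernel. Thus a $1$-resolution is a finite presentation. A $(-1)$-resolution consists of no data. The next lemma is an effective form of a familiar fact about modules of type $FP_n$ \cite{Bi}. We give the proof because $RW$ need not be projective.

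\begin{lemma}\label{fp}
Given an exact sequence $0\to V'\to V\to V''\to0$, we can compute:
\begin{itemize}
\item[(i)] an $n$-resolution of $V$ from $n$-resolutions of $V'$ and $V''$;
\item[(ii)] an $n$-resolution of $V''$ from an $n$-resolution of $V$ and an $(n-1)$-resolution of $V'$;
\item[(iii)] an $n$-resolution of $V'$ from an $n$-resolution of $V$ and an $(n+1)$-resolution of $V''$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (iii), let $\pi:RW\to V''$ be the given surjection. For each orbit representative $w$, find a preimage $v\in V$ of $\pi(w)$, and a tuple whose stabiliser fixes $w$ and $v$. The orbits of these tuples give a surjection of sorts $\tilde W\to W$ such that the composite $R\tilde W\to V''$ lifts to $V$. The kernel $\tilde Z$ of this composite is an extension of $\ker\pi$ by $\ker(R\tilde W\to RW)$. The \v Cech resolution gives resolutions of all lengths for the latter kernel.

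(i) We use induction on $n$. Let $RW'\to V'$ be the given surjection. Then $RW'\oplus R\tilde W$ maps onto $V$, and the kernel is an extension of $\tilde Z$ by $\ker(RW'\to V')$. If $n\geq1$, the inductive hypothesis gives an $(n-1)$-resolution of $\tilde Z$, and then of this kernel.

(ii) If $RW\to V$ is the given surjection, the kernel of $RW\to V''$ is an extension of $V'$ by $\ker(RW\to V)$. Apply (i).

(iii) By (i) we get an $n$-resolution of $\tilde Z$. There is an exact sequence
\[ 0\to\tilde Z\to V'\oplus R\tilde W\to V\to0, \]
so (i) gives an $n$-resolution of the middle term. Now factor out $R\tilde W$ using (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
Each prime lies below $\acl(a)$ for a single $a\in M$. So there are finitely many orbits of primes, and they form a sort. Fix formulas defining this sort and the relation $P\le\acl(a)$ for $a\in M$. By Lemma \ref{lattice}(ii), an imaginary $w$ satisfies $P\le\acl(w)$ if and only if every tuple representing $w$ has an entry $a$ with $P\le\acl(a)$. Hence we can compute the primes below $\acl(w)$ and their ordering, and so all members of $\LL$ below $\acl(w)$.

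We describe, by recursion on $d$, a procedure whose input is a $1$-resolution of a module $V$ of degree at most $d$. It computes $n$-resolutions of $V$ for all $n$, and decides whether a given element of $V$ is zero. For $d=-1$ there is nothing to do. Otherwise, consider the exact sequence
\[ 0\to K\to V\stackrel{\iota}{\to}T\to Q\to0 \]
of Proposition \ref{top}.

We first deal with $T$. Applying $\Delta_A$ to the presentation of $V$ gives a presentation of $N=\Delta_AV$ by permutation modules for $G_A$. Only finitely many orbits of $A$ with $|A|=d$ have any generators, and we can list them. For such an $A$, the module $N$ is spanned by finitely many finite $G_A$-orbits. So some open normal subgroup $U$ of finite index in $G_A$ acts trivially on $N$.

We can find such a $U$ by searching through the pointwise stabilisers of finite $G_A$-orbits of imaginaries. Indeed, finiteness of an orbit can be confirmed, and triviality of the action amounts to finitely many equations in $N$: one for each $U$-orbit of pairs $(w,gw)$, with $w$ a generator and $g\in U$.

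Now $N=N_U$ is the cokernel of a known finite matrix over $R$, with a known action of the finite group $\Gamma=G_A/U$. As $R$ is effective, we can decide equality in $N$ and compute a free resolution of $N$ over $R\Gamma$, with terms of finite rank. Inducing to $G$ turns $R\Gamma$ into $R[G/U]$. So we can decide equality in $T$, and compute resolutions of $T$ of all lengths.

Lemma \ref{fp}(ii) gives a $1$-resolution of $Q$. The recursion gives resolutions of $Q$ of all lengths, and then Lemma \ref{fp}(iii) does the same for $\iota V$. Another application of Lemma \ref{fp}(iii) gives a $1$-resolution of $K$, so the recursion applies to $K$. Finally, Lemma \ref{fp}(i) gives resolutions of $V$. To decide whether $v=0$, first test whether $\iota v=0$. If so, then $v\in K$, and we use the procedure for $K$.

The theorem is the case $V=RW/\langle v_1,\dots,v_r\rangle_{RG}$, with $d=\max_{w\in W}|\acl(w)|$.
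\end{proof}

\section{Further results}\label{further}

\subsection{Binary structures}

Corollary \ref{binarycor} follows from the next lemma. For related triviality results in the simple case, see Koponen \cite{Ko}. Step 1 of the proof is in the spirit of Macpherson's argument \cite{Mac} that finitely homogeneous structures interpret no infinite groups.

\begin{lemma}\label{binary}
A structure which is homogeneous in a finite binary relational language is distributive.
\end{lemma}

We use the rank of \cite[Section 2.4]{Si}, which is finite for such structures by \cite[Lemma 7.1]{Si}. Recall that $a$ is \textit{independent} from $c$ over $b$ if $\rk(a/bc)=\rk(a/b)$. The rank is $G$-invariant and has the following properties.
\begin{itemize}
\item[(R1)] $\rk(a/bc)\le\rk(a/b)$, and $\rk(a/b)=0$ if and only if $a\in\acl(b)$.
\item[(R2)] $\rk(ab/c)=\rk(a/bc)+\rk(b/c)$. So independence is symmetric and transitive.
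\item[(R3)] Given $a,b,c$, there is $a'\equiv_ba$ which is independent from $c$ over $b$.
\item[(R4)] If $\rk(a/b)>0$, there are $c$, independent from $a$ over $b$, and $e\in\acl(abc)$ with $\rk(e/bc)=1$.
\end{itemize}
For (R4), let $\rk(a/b)=n+1$. By the definition of rank, over some $bc$ there is a definable set with a finite-to-one map to the orbit of $a$ over $b$, and a map onto an infinite set with fibres of rank at least $n$. Take a non-algebraic $e$ in the latter set and a point of maximal rank in its fibre, and apply (R2). By (R3), we can also take $c$ in (R4) to be independent over $b$ from any given tuple containing $a$.

\begin{proof}[Proof of Lemma \ref{binary}]
\textit{Step 1: there are no $a,b,c$ of rank $1$ over some $d$ which are pairwise independent over $d$ and have $\rk(abc/d)=2$.}

Suppose otherwise. By (R3) we may take $d$ to be a tuple from $M$. Put $c_0=y_0=a$. For $j=1,\dots,n$, choose $(c_j,y_j)$ independent from all earlier choices over $dy_{j-1}$, so that $(y_{j-1},c_j,y_j)$ has the type over $d$ of $(a,c,b)$ for odd $j$, and of $(b,c,a)$ for even $j$. Then $c_0,\dots,c_n$ are independent over $d$. Moreover, $y=y_n$ is interalgebraic with each $c_j$ over $d$ and the other $c_k$. Represent the $c_j$ by tuples $\bar c_j$ from $M$ which are still independent over $d$. Represent $y$ by a tuple $\bar y$ whose length is bounded independently of $n$.

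For each $j$ in turn, replace $\bar c_j$ by a long sequence of independent conjugates $\bar c_j^{\,t}$ over $d$ and the other current tuples $\bar c$. All the $\bar c_j^{\,t}$ are then independent over $d$. For each $\mathbf t=(t_0,\dots,t_n)$ we can choose $\bar y_{\mathbf t}$ with
\[ (\bar c_0^{\,t_0},\dots,\bar c_n^{\,t_n},\bar y_{\mathbf t})\equiv_d(\bar c_0,\dots,\bar c_n,\bar y). \]
By the product Ramsey theorem we may pass to subsequences, indexed by $0,\dots,n+1$, with two further properties. The type of $(\bar y_{\mathbf t},\bar c_k^{\,s})$ depends only on $k$ and the order relation between $s$ and $t_k$. The type of $(\bar y_{\mathbf t},\bar y_{\mathbf t'})$ depends only on the order relations between corresponding coordinates of $\mathbf t$ and $\mathbf t'$.

For $1\le t\le n+1$, let $\bar y_{j,t}$ be the tuple with index $(t,\dots,t,0,\dots,0)$, where $t$ occurs $j+1$ times. Let $y_{j,t}$ be the imaginary which it represents. If $n$ is large, there are $j<j'$ with $(\bar y_{j,1},\bar y_{j,2})\equiv(\bar y_{j',1},\bar y_{j',2})$. Let $C$ consist of $d$ and all $\bar c_k^{\,s}$ with $k\le j$. As the language is binary, the sequences $(\bar y_{j,t})_t$ and $(\bar y_{j',t})_t$ have the same type over $C$.

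The $y_{j,t}$ are algebraic over $C,c_{j+1}^0,\dots,c_n^0$, so together they have rank at most $n$ over $C$. But over $d$ and all $\bar c_k^{\,s}$ with $k\ne j'$, each $y_{j',t}$ is interalgebraic with $c_{j'}^t$. So the $y_{j',t}$ have rank at least $n+1$ over $C$, a contradiction.

\smallskip
\textit{Step 2: if $\rk(e/d)=1$ and $e\in\acl(dab)$, then $e\in\acl(da)\cup\acl(db)$.}

Take a counterexample with $\rk(a/d)+\rk(b/d)$ least. Both ranks are positive. By (R4), after enlarging $d$ independently from $ab$, there are $a'\in\acl(da)$ and $b'\in\acl(db)$ of rank $1$ over $d$. Minimality, applied to $a,b$ over $da'$, gives $e\in\acl(da'b)$. Applied to $a',b$ over $db'$, it then gives $e\in\acl(da'b')$. So $a',b',e$ contradict Step 1.

\smallskip
\textit{Step 3: the rank counts sets.}

Let $X\in\LL$ have rank $r$, and put $d_0=\emptyset$. For $i=1,\dots,r$, choose $d_i'$ extending $d_{i-1}$ and independent from $X$ over it, and $e_i\in\acl(d_i'X)$ of rank $1$ over $d_i'$. Put $d_i=d_i'e_i$, and let
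\[ \pp_i=\{A\le X: e_i\in\acl(d_i'A)\},\qquad s(A)=\{i:A\in\pp_i\}. \]
By (R2), $\rk(A/d_{i-1})-\rk(A/d_i)$ is $1$ if $A\in\pp_i$, and $0$ otherwise. Together with Step 2, this gives
\begin{equation}\label{cover}
\rk(A)=|s(A)|,\qquad s(A\vee B)=s(A)\cup s(B)\qquad(A,B\le X).
\end{equation}
In particular, $s$ is injective. It remains to show that $s$ preserves meets.

By inclusion--exclusion, (\ref{cover}) determines the non-empty sets $\pp_i$ up to reordering. Call this collection $\PP_X$. If $X\le X'$, uniqueness shows that $\PP_X$ consists of the non-empty restrictions to $[0,X]$ of members of $\PP_{X'}$. Let $\PP$ be the collection of non-empty $\pp\subseteq\LL$ whose restriction to each $[0,X]$ is empty or in $\PP_X$. It is $G$-invariant, and each $A$ lies in at most $\rk(A)$ of its members. Working along a cofinal chain in $\LL$, we see that every member of $\PP_X$ extends to a member of $\PP$.

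\smallskip
\textit{Step 4: each $\pp\in\PP$ has a least element.}

Let $A\in\pp$. The $G_A$-orbit of $\pp$ is finite. The stabiliser of $\pp$ is open, as some finite interval $[0,X]$ distinguishes the members of $\PP$ containing $A$. Write this stabiliser as $G_p$, and put $P=\acl(p)$. Then $P\le A$, and this holds for every $A\in\pp$.

Let $A'$ be a conjugate of $A$ over $p$ which is independent from $A$ over $p$. Then $A'\in\pp$ and $\rk(A\vee A')=2\rk(A)-\rk(P)$. Using (\ref{cover}) for $X=A\vee A'$, we get $s(A)\cap s(A')=s(P)$. So $P\in\pp$.

As $\pp$ is closed upwards, it is therefore closed under meets. Thus $s$ embeds $[0,X]$ in a lattice of sets, for every $X$.
\end{proof}

\subsection{Examples and the separation property}

\begin{proposition}\label{classical}
Let $M$ be the Fra\"{\i}ss\'e limit of the class of finite graphs, tournaments or partial orders, or of one of these classes expanded by arbitrary linear orders. Then $M$ is $R$-Ramsey if and only if $|\Aut(A)|$ is a unit in $R$ for every finite $A\subseteq M$.
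\end{proposition}

\begin{proof}
We first check the known fact that each open subgroup $H$ lies between the pointwise and setwise stabilisers of a finite subset of $M$. Let $A$ be a minimal finite set with $G_{(A)}\le H$. It suffices to show that $G_{(B)}\le H$ implies $A\subseteq B$.

Suppose $a\in A\setminus B$. Then there is a minimal finite $D\supseteq A\setminus\{a\}$ with $a\notin D$ and $G_{(D)}\le H$. By minimality of $A$ there is $b\in D\setminus A$. Put $C=D\setminus\{b\}$, so that $H$ contains $G_{(Ca)}$ and $G_{(Cb)}$. Let $a'\equiv_Ca$. Each of our classes is closed under substituting a two-point member for a point. So there is $a''\equiv_{Cb}a$ with $aa''\equiv aa'$, and then $a''\equiv_{Ca}a'$. Thus $H\cap G_{(C)}$ is transitive on the $G_{(C)}$-orbit of $a$, and contains the stabiliser $G_{(Ca)}$. This gives $G_{(C)}\le H$, contrary to the choice of $D$.

Next, every $1$-type over a finite $A\subseteq M$ extends to a $G_{(A)}$-invariant type over $M$. For graphs, add no further edges. For tournaments, let the new point dominate $M\setminus A$. For partial orders, add only the relations forced by transitivity. In a linear order, put the new point at the bottom of its interval over $A$. Taking products of these types gives the same conclusion for tuples.

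Now let $H'\le H$ be open, with $A$ as above. Pushing forward an invariant type gives a $G_{(A)}$-invariant ultrafilter on the definable subsets of $H/H'$. If $|\Aut(A)|$ is a unit, averaging over $H/G_{(A)}$ gives an $H$-invariant mean. So $M$ is $R$-Ramsey, by Lemma \ref{binary} and Theorem \ref{main}. For the converse, apply Lemma \ref{rings}(iii) with $H'$ and $H$ the pointwise and setwise stabilisers of $A$.
\end{proof}

So the orbit-sum test is valid for the generic partial order in characteristic $0$, for the random tournament in characteristics $0$ and $2$, and for the three linearly ordered structures over every ring.

\begin{proposition}\label{separation}
\begin{itemize}
\item[(i)] There is a structure for which Question \ref{Q2} has a negative answer over every field.
\item[(ii)] If $M$ is a reduct of an $\omega$-categorical Ramsey structure and $G$ is amenable, then $M$ is $\Q$-Ramsey. So in characteristic $0$ the answer for $M$ is positive.
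\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $M$ be $\Q\times\Q$ with the ternary relation giving the usual circular order on each fibre $\{q\}\times\Q$. It is a reduct of the generic convexly ordered equivalence relation, which is Ramsey \cite{KPT}. Let $W$ consist of a fixed point $*$ and the pairs of distinct points in a common fibre. Let $Y$ be spanned by the vectors
\[ (a,b)+(b,a)-*\qquad\text{and}\qquad(a,b)+(b,c)+(c,a)-*, \]
where $(a,b,c)$ is positively oriented. The function which is $1$ at $*$ and at the pairs with $a>b$, and $0$ elsewhere, vanishes on $Y$. So $*\notin Y$.

A $G_{(S)}$-invariant function $f$ takes a constant value $m$ on the pairs from any one fibre which misses $S$. If $f(Y)=0$, then $2m=f(*)=3m$, and so $f(*)=0$.

(ii) Take $W,v,Y$ as in (\ref{star}), over $\R$, and suppose $*\notin Y$. The test for the Ramsey expansion gives $f:W\to\R$ with finitely many values such that $f(Y)=0$ and $f(*)=1$. The functions which satisfy these equations and are bounded by $\max|f|$ form a non-empty compact convex set, on which $G$ acts continuously. By amenability it contains an invariant $f'$. But then $0=f'(v)=f'(*)=1$. So $M$ is $\R$-Ramsey, and hence $\Q$-Ramsey, as in Lemma \ref{rings}.
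\end{proof}

\subsection{Pairs of trees}

We now prove Theorem \ref{range}. Let $N$ be a finite or $\omega$-categorical relational structure with at least two points, such that $K=\Aut(N)$ is transitive. Fix a point $0\in N$. (The definition of `$R$-Ramsey' and Lemma \ref{kill} make sense for finite structures.)

A \textit{word} is a function $x:\Q\to N$ which is $0$ at all but finitely many \textit{levels} $s\in\Q$. Take a red copy and a blue copy of the set of words. A red \textit{node} at level $s$ is a set consisting of all red words with a given restriction to $(-\infty,s)$. Blue nodes are defined in the same way using $(s,\infty)$. The letter at $s$ divides a node into \textit{children}, indexed by $N$. Two distinct words of the same colour \textit{split} at the unique level where they lie in different children of one node.

The structure $\TT(N)$ records the colours, the relative order of splitting levels, and the copy of $N$ on the children of each node. When $N$ is a pure set with two points, this is the structure of \cite[Section 5]{BHK}.

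The orbit of a tuple is determined by its colours, the order pattern of its splitting levels, and the $K$-orbits of its letters at the nodes where it splits. This follows by back-and-forth. To add a red word, match the highest level at which it splits from an old red word, and then match its letter in the relevant node. If the old tuple does not split at that node, this uses transitivity of $K$. Blue words are treated dually. In particular, $\TT(N)$ is $\omega$-categorical.

\begin{proposition}\label{treeup}
If $N$ is $R$-Ramsey, then so is $\TT(N)$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_k$ lie in one orbit. For a tuple $b$, write $\Lambda(b)$ for the increasing tuple of its splitting levels. The group $\Aut(\Q,<)$ acts on $\TT(N)$ by moving levels. As $(\Q,<)$ is Ramsey, it is $R$-Ramsey by \cite{E} and Theorem \ref{exact}. So there is an affine $\lambda_1\in R\Aut(\Q,<)$ with $\lambda_1\Lambda(a_i)$ independent of $i$. Let $\mathcal B$ be the finite set of tuples $ha_i$ with $h\in\supp(\lambda_1)$. It suffices to find an affine $\lambda_0$ such that, for $b\in\mathcal B$, the vector $\lambda_0b$ depends only on $\Lambda(b)$. For then $\lambda_0\lambda_1a_i$ is independent of $i$.

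Let $L$ be a finite set of levels outside which all words in $\mathcal B$ are $0$. Let $\mathcal N$ be the finite set of nodes at levels in $L$ which contain one of these words. For $b\in\mathcal B$ and $\nu\in\mathcal N$, let $b_\nu$ list the letters, at the level of $\nu$, of the entries of $b$ lying in $\nu$. By Lemma \ref{kill}, there is an affine $\eta=\sum_\kappa\eta_\kappa\kappa\in RK$ such that $\eta b_\nu$ depends only on the $K$-orbit of $b_\nu$.

A family $\boldsymbol\kappa=(\kappa_\nu)\in K^{\mathcal N}$ defines an automorphism $g_{\boldsymbol\kappa}$ of $\TT(N)$: for each $\nu\in\mathcal N$ containing a word $x$, apply $\kappa_\nu$ to the letter of $x$ at the level of $\nu$. Put
\[ \lambda_0=\sum_{\boldsymbol\kappa}\Bigl(\prod_{\nu\in\mathcal N}\eta_{\kappa_\nu}\Bigr)g_{\boldsymbol\kappa}. \]
This is affine. Identifying a tuple with its array of letters at the levels in $L$, we have $\lambda_0b=\bigotimes_\nu\eta b_\nu$, where $\nu$ runs through the members of $\mathcal N$ which meet $b$.

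The tuples in $\mathcal B$ lie in one orbit. So the division of the array into the blocks $b_\nu$ is determined by $\Lambda(b)$, as is the $K$-orbit of each non-constant block. The $K$-orbit of a constant block is determined by its length, since $K$ is transitive. Thus $\lambda_0b$ depends only on $\Lambda(b)$.
\end{proof}

A \textit{labelling} of $\TT(N)$ assigns $0$ or $1$ to every child of every node, so that each node has children with both labels. Write $\epsilon_s(x)$ for the label of the child at level $s$ which contains $x$.

Fix one child with each label in every node. For $u\in\{0,1\}^n$, let $x_u$ and $y_u$ be the red and blue words which are $0$ outside $\{1,\dots,n\}$ and which, at each level $i$ in this set, lie in the fixed child with label $u_i$. Then $x_u,x_v$ split at the first position where $u,v$ differ, and $y_u,y_v$ split at the last. Let $T_n$ be the set of all the $x_u$ and $y_u$.

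\begin{proposition}\label{treedown}
Let $M$ be an $\omega$-categorical expansion of $\TT(N)$ whose automorphism group preserves a labelling. Then $M$ is not $R$-Ramsey for any $R$.
\end{proposition}

\begin{proof}
Suppose it is, and let $\ell$ be the number of $G$-orbits on pairs consisting of a red and a blue word. By Lemma \ref{rings}(ii), we may assume that the additive order of $1$ in $R$ is greater than $\ell$, possibly infinite. Put $n=2\ell$.

For a finite set $L$ of levels, let $c_L(x,y)=\sum_{t\in L}\epsilon_t(x)\epsilon_t(y)\in R$. Suppose that red words $x^0,x^1$ and blue words $y^0,y^1$ split at the same level $s\in L$, with $\epsilon_s(x^j)=\epsilon_s(y^j)=j$. The red labels agree below $s$ and the blue labels agree above $s$. Therefore
\begin{equation}\label{square}
c_L(x^1,y^1)-c_L(x^0,y^1)-c_L(x^1,y^0)+c_L(x^0,y^0)=1.
\end{equation}
By Lemma \ref{kill}, there is an affine $\lambda\in RG$ such that $\lambda(x_u,y_v)$ depends only on the orbit of $(x_u,y_v)$, for $u,v\in\{0,1\}^n$. Let $L$ contain the images of the levels $1,\dots,n$ under all elements of $\supp(\lambda)$. Extend $c_L$ linearly, and put $c(u,v)=c_L(\lambda(x_u,y_v))$. Then $c$ takes at most $\ell$ values. As $G$ preserves the labelling and $\lambda$ is affine, $c$ also satisfies (\ref{square}) on $T_n$.

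We finish with the counting argument from \cite[Proposition 5]{BHK}. For $0\le i\le n$, let
\[ C_i(u)=\{c(u,v): v_k=u_k\text{ for all }k>i\}, \]
so that $C_{i-1}(u)\subseteq C_i(u)$. Suppose $u^0,u^1$ differ only at position $i$, with $u^j_i=j$. Let $V_j$ be the set of $v$ which agree with $u^j$ from position $i$ onwards. By (\ref{square}), the difference $c(u^1,v)-c(u^0,v)$ has a constant value $\delta$ on $V_0$, and the value $\delta+1$ on $V_1$.

If $C_{i-1}(u^j)=C_i(u^j)$ for both $j$, then
\[ c(u^0,V_1)\subseteq c(u^0,V_0)\qquad\text{and}\qquad c(u^0,V_0)+\delta\subseteq c(u^0,V_1)+\delta+1. \]
The non-empty set $c(u^0,V_1)$, of size at most $\ell$, is then invariant under adding $1$. This is impossible. So the average of $|C_i(u)|$ over all $u$ increases by at least $1/2$ at each step. Hence $\ell\ge1+n/2=\ell+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(i)]
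Let $(P,\prec,<)$ be the Fra\"{\i}ss\'e limit of the finite partial orders $\prec$ with an arbitrary linear order $<$. Let $N$ be the set of $\prec$-incomparable pairs $(a,b)$ with $a<b$, equipped with all $\Aut(P)$-invariant relations. Then $N$ is transitive, and it is $R$-Ramsey for every $R$ by Proposition \ref{classical}. By Proposition \ref{treeup} and Theorem \ref{exact}, the test is valid for $\TT(N)$ over every $R$.

Each linear extension $\sqsubset$ of $\prec$ gives a function $N\to\{0,1\}$, recording whether $a\sqsubset b$. These functions form a non-empty compact $K$-invariant set $\mathcal E$. None of them is constant. Indeed, take $a\prec b$ and $c$ incomparable with both. If $\sqsubset$ agreed with $<$ on all incomparable pairs, then the case $b<c<a$ would give a $\sqsubset$-cycle. If it always disagreed, the case $a<c<b$ would give one.

So the labellings of $\TT(N)$ which restrict to a member of $\mathcal E$ at every node form a non-empty compact space, on which $\Aut(\TT(N))$ acts continuously. The automorphism group of an $\omega$-categorical Ramsey expansion would fix one of them. But such an expansion is $R$-Ramsey by \cite{E} and Theorem \ref{exact}, contrary to Proposition \ref{treedown}.
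\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(ii)]
If $2$ is a unit, the pure set with two points is $R$-Ramsey, by averaging over its automorphism group. So Proposition \ref{treeup} applies. Conversely, the stabiliser of a node interchanges its two children, so Lemma \ref{rings}(iii) shows that $2$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(iii)]
Let $N$ be the pure set with two points, and label the children in $\TT(N)$ by tossing an independent fair coin at each node. Almost surely the following holds. For any finitely many words and any open interval containing none of their splitting levels, every assignment of labels which is constant on words sharing a node there occurs at some level in the interval. Fix such a labelling.

Let $M$ be the expansion of $\TT(N)$ by the ternary relation `$y,z$ split at a level $s$ with $\epsilon_s(x)=1$'. The back-and-forth argument above shows that $M$ is homogeneous in this finite language. Indeed, a new splitting level can be chosen with the required labels on the old words, and a new word can be given any labels at the old levels where it is alone in its node. By Proposition \ref{treedown}, it remains to prove that $G$ is amenable.

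By \cite[Theorem 6.1]{Mo}, it suffices to verify the following. Given finite substructures $A,B$ and $\varepsilon>0$, there is a finite substructure $C$ with this property: for every colouring $\chi$ of the embeddings $A\to C$ by numbers in $[0,1]$, there is a random embedding $g:B\to C$ such that the expectations of $\chi(g\circ f)$, for embeddings $f:A\to B$, differ by less than $\varepsilon$. We refine the averaging used for the unlabelled structure in \cite[Observation 6]{BHK}.

Take $C=T_{qm}$, and divide its positions into $q$ consecutive blocks of length $m$. Let $D$ be a finite substructure with $d$ splitting levels, and $J$ a set of $d$ blocks. Define a random embedding $g_{D,J}:D\to C$ as follows. Send the levels of $D$, in order, to independent uniformly random positions, one in each block of $J$. At these positions, use the labels prescribed by $D$. At any other position, the placing of the levels determines which words of $D$ must share a node. Give each such class of words an independent uniformly random label. This always defines an embedding.

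Let $B$ have $b$ splitting levels and let $|J|=b$. Given an embedding $f:A\to B$, let $I\subseteq J$ be the set of blocks corresponding to the levels of $f(A)$. We compare the distributions of $g_{B,J}\circ f$ and $g_{A,I}$. In both, the arrays of labels in different blocks are independent. The two distributions agree in each block outside $J\setminus I$.

In a block of $J\setminus I$, the $m$ columns of labels of $g_{A,I}$ are independent and uniform on a set of some size $r\le2^{|A|}$. For $g_{B,J}\circ f$, one uniformly chosen column is replaced by a fixed member of this set. The ratio of the second distribution to the first is $rZ/m$, where $Z$ is the number of columns equal to that member. Under the first distribution, $Z$ is binomial with parameters $m$ and $1/r$. So the $\ell^1$-distance in this block is
\[ \mathbb E\,|rZ/m-1|\le\sqrt{r/m}. \]
The total distance is therefore at most $b\sqrt{2^{|A|}/m}$. Choose $m$ so that this is less than $\varepsilon/3$.

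By Ramsey's theorem we can choose $q$ so that, for every $\chi$, there is a set $J$ of $b$ blocks for which the numbers $\mathbb E\,\chi(g_{A,I})$, with $I\subseteq J$, differ by less than $\varepsilon/3$. Then $g=g_{B,J}$ is as required.
\end{proof}

\begin{remarks}
The structure in Theorem \ref{range}(iii) has $\Q$-means, because its group is amenable. So distributivity cannot be omitted from Theorem \ref{main}(i), and `binary' cannot be omitted from the corresponding part of Corollary \ref{binarycor}. By (ii) and (iii), the $\Q$-Ramsey property can be lost on passing to an expansion, in such a way that no further $\omega$-categorical expansion restores it. Our results do not settle whether membership over $\Q$ is decidable for this structure by some other method.
\end{remarks}

\end{document}
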